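\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}
\title[Expanding matrices of spectral measures]
{Integer factors of the expanding matrices of self-affine spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-affine measure on $\R^d$ generated by a real expanding matrix $A$, arbitrary real digits and arbitrary weights. We study which matrices allow $\mu$ to be spectral. In the plane, if $A$ is scalar or has no scalar power, they are exactly the matrices with an integer eigenvalue or with integer trace and determinant. A scalar power, when one exists, must be an integer. In every dimension, spectrality forces the characteristic polynomial of a power of $A$ to have a rational factor, and a monic integer factor under a condition on the zeros of the mask. This carries the contraction-ratio assertion of the \L aba--Wang conjecture beyond the line. The proof combines a linearity theorem for mask zeros at small scales, a completeness inequality, and a Bessel estimate for orthogonal subsets of lattices.
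\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Spectral measures}
Write $e(t)=e^{2\pi it}$ and $e_\lambda(x)=e(\lambda\cdot x)$. A probability measure $\mu$ on $\R^d$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis $\{e_\lambda:\lambda\in\Lambda\}$, and $\Lambda$ is then a \emph{spectrum}. A set of frequencies with mutually orthogonal exponentials is an \emph{orthogonal set}.

Fuglede \cite{F74} proposed that a domain is spectral exactly when it tiles by translations. Tao \cite{T04} gave the first counterexample, and Zhang \cite{Z26} has announced counterexamples in the plane. Singular spectral measures were discovered by Jorgensen and Pedersen \cite{JP98}. The standard construction starts from an integer expanding matrix and a Hadamard triple. It always yields a spectral measure, by \L aba and Wang \cite{LW02} on the line and by Dutkay, Haussermann and Lai \cite{DHL19} in general. We ask to what extent the integrality of the matrix is necessary.

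\subsection{Self-affine measures and the \L aba--Wang conjecture}
Let $A$ be a real $d\times d$ matrix whose eigenvalues have modulus greater than one. Let $D\subset\R^d$ be a finite set of $N\ge2$ digits, and let $(p_b)_{b\in D}$ be positive weights with sum one. The associated \emph{self-affine measure} is the probability measure determined by
\begin{equation}\label{eq:mu}
 \mu=\sum_{b\in D}p_b\,\mu\circ f_b^{-1},\qquad f_b(x)=A^{-1}(x+b).
\end{equation}
Its \emph{mask} is $m(\xi)=\sum_bp_be(b\cdot\xi)$. Throughout, $B=A^{\mathsf T}$.

For $d=1$, \L aba and Wang \cite{LW02} conjectured, among other things, that spectrality forces $A$ to be an integer and the weights to be equal. Deng and Chen \cite{DC21} proved the statement about weights, following work of Dutkay and Lai \cite{DL14}. Integrality was proved by Dai \cite{D12} for two digits, by Dai, He and Lau \cite{DHL14} for consecutive digits, and by An and Wang \cite{AW21} when the zeros of $m$ lie in a lattice. Our starting point is the recent theorem of Lu \cite{Lu}, which covers all integer digit sets.

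In the plane, real matrices have been studied for particular digit sets, notably the three-element Sierpinski sets \cite{DL15,DFY21,LDL22}. All these integrality proofs depend on knowing the zeros of the mask, or at least on their being finite modulo a lattice. For a general planar digit set the zeros can fill transcendental curves. We know of no earlier restriction on $A$ that holds for all digit sets in a dimension $d\ge2$.

\subsection{Main results and outline of the proof}
We say that a matrix has a \emph{rational factor} if its characteristic polynomial is divisible by a nonconstant polynomial in $\Q[X]$. It has an \emph{integer factor} if this divisor can be taken monic in $\Z[X]$. Our main result is as follows.

\begin{thm}\label{thm:plane}
Let $A$ be a real expanding $2\times2$ matrix.
\begin{enumerate}
\item Suppose that $A$ is scalar or has no scalar power. Then some measure \eqref{eq:mu} is spectral if and only if $A$ has an integer eigenvalue or $\operatorname{tr}A$ and $\det A$ are both integers.
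\item If $A^k=\beta I$ for some $k\ge1$ and some measure \eqref{eq:mu} is spectral, then $\beta\in\Z$.
\end{enumerate}
\end{thm}

For example, a planar spectral measure generated by maps $x\mapsto\rho(x+b)$, $0<\rho<1$, has $\rho^{-1}\in\N$. If it is generated by complex maps $z\mapsto(z+b)/\beta$ with $\arg\beta\notin\pi\Q$, then $\beta$ is an imaginary quadratic integer. Integrality of the whole characteristic polynomial cannot be required. For $A=\operatorname{diag}(4,t)$ and $D=\{(0,0),(1,1)\}$, the equal-weight measure is spectral for every $t>1$, since it is a graph over a spectral Cantor measure.

The first step of the proof works without restriction in every dimension. Fix an integer $k\ge1$ such that
\begin{equation}\label{eq:k}
 \text{no quotient of two distinct eigenvalues of $A^k$ is a root of unity.}
\end{equation}
Such a $k$ always exists.

\begin{thm}\label{thm:rat}
If the measure \eqref{eq:mu} on $\R^d$ is spectral, then $A^k$ has a rational factor. In particular $A$ has an algebraic eigenvalue, and if $A=\rho^{-1}I$ then $\rho\in\Q$.
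\end{thm}

Call a subspace $V\subset\R^d$ \emph{null} if $B^kV=V$ and $m$ vanishes on some translate of $V$. Call it \emph{irreducible} if it has no $B^k$-invariant subspaces other than $0$ and $V$.

\begin{thm}\label{thm:int}
Let the measure \eqref{eq:mu} on $\R^d$ be spectral. If every null subspace is irreducible, then $A^k$ has an integer factor. If there is no nonzero null subspace, then $A$ itself has an integer factor.

Conversely, every real expanding matrix with an integer factor generates a spectral measure \eqref{eq:mu} for suitable digits and weights.
\end{thm}

The first hypothesis holds whenever the zero set of $m$ contains no two-dimensional affine plane. It is therefore automatic for $d\le2$, and the case $d=1$ contains Lu's theorem. The second holds, for instance, when $m$ has discrete zeros.

Two questions remain open here. We do not know whether the hypothesis on null subspaces can be dropped for $d\ge3$. In Theorem~\ref{thm:plane}(2), which leaves only countably many conjugacy classes of matrices, we do not show that $A$ itself has an integer factor.

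The proof expands a function of the $n$th digit in the given basis and lets $n\to\infty$. A frequency $\lambda_n$ that occurs in the expansion is orthogonal to every fixed point of the spectrum. The points for which the $n$th mask factor accounts for this lie in finitely many affine subspaces (Lemma~\ref{lem:local}). Orthogonality to the remaining points, together with completeness, gives exact congruences for $\lambda_n$ (Proposition~\ref{prop:exact}). These prove Theorem~\ref{thm:rat}. Under the hypothesis of Theorem~\ref{thm:int}, a positive proportion of the expansion lies on one lattice coset. Proposition~\ref{prop:lattice} shows that this requires an integer factor.

That proposition plays the sparsity of an orthogonal set against logarithmic Fourier decay, a strategy taken from \cite{D12,DHL14,AW21,Lu}. Functions of a single digit were also used as test functions by Liu and Zhou \cite{LZ26}.

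Section~\ref{sec:prelim} contains the notation and the quoted results. Theorem~\ref{thm:rat} is proved in Section~\ref{sec:rat}, and the other two theorems in Section~\ref{sec:int}.

\section{Preliminary lemmas}\label{sec:prelim}
\subsection{The digit space and orthogonality}
Give $\Omega=D^{\N}$ the product of the weights, and put $H=L^2(\Omega)$. Then $\mu$ is the law of $\pi(\omega)=\sum_{j\ge1}A^{-j}\omega_j$. The next lemma belongs to the uniformity theory of \cite{DL14,DC21}. We prove it in the form we need.

\begin{lem}\label{lem:uniform}
If $\mu$ is spectral, then all weights equal $1/N$, and $f\mapsto f\circ\pi$ maps $L^2(\mu)$ onto $H$.
\end{lem}
\begin{proof}
For $u\in D^n$ put $f_u=f_{u_1}\circ\cdots\circ f_{u_n}$ and $\mu_u=\mu\circ f_u^{-1}$. By \eqref{eq:mu}, the density $h_u=d\mu_u/d\mu$ exists and is bounded. For bounded $g$, the Fourier coefficients of $(g\circ f_u^{-1})h_u$ are $\int g(x)e(-\lambda\cdot f_u(x))\,d\mu(x)$. Their moduli are the same for all $u\in D^n$. By Parseval's identity, so is the squared norm $\int|g|^2\,h_u\circ f_u\,d\mu$. Hence $G_n=h_u\circ f_u$ does not depend on $u$, and it is positive $\mu$-almost everywhere.

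The chain rule gives $G_{n+1}=G_n\cdot(G_1\circ f_u)$. Thus $G_1\circ f_u$ does not depend on $u\in D^n$. By Kolmogorov's zero--one law, $G_1$ is a constant $h$. With $K_b=\{h_b>0\}$ we obtain
\begin{equation}\label{eq:cover}
 \sum_{b\in D}p_bh\,\mathbf 1_{K_b}=1\qquad\mu\text{-a.e.}
\end{equation}

Choose a linear functional that is injective on $A^{-1}D$. Its minima on the supports of the $\mu_b$ are distinct. Order the digits by increasing minimum. Then each $K_b$ has a subset of positive measure that avoids all later $K_{b'}$. If $p_{b'}h=1$ for all earlier $b'$, then \eqref{eq:cover} on this subset shows that $p_bh$ is a positive integer at most one. By induction $p_bh=1$ for all $b$.

So the weights are equal and the $K_b$ are essentially disjoint. Therefore $\omega_1$ is almost surely a function of $\pi(\omega)$. Applying this to $A\pi(\omega)-\omega_1$ and repeating recovers every digit.
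\end{proof}

In proving necessary conditions we may thus assume equal weights and regard exponentials as elements of $H$. After translations, $0\in D$ and $0\in\Lambda$. We also assume that
\begin{equation}\label{eq:span}
 \{A^jb:j\in\Z,\ b\in D\}\text{ spans }\R^d.
\end{equation}
Otherwise restrict to this span, which supports $\mu$. The new characteristic polynomial divides the old one. The new frequency space is a quotient of the old one, and preimages of null subspaces are null. So the hypotheses of Theorem~\ref{thm:int} are inherited.

We call the indices $j\ge1$ \emph{sites}. For a set $J$ of sites, let $H_J\subset H$ consist of the functions of $(\omega_j)_{j\in J}$, so that $H=H_J\otimes H_{J^c}$. Put
\[
 v_J(\xi)=e\Big(\sum_{j\in J}\xi\cdot A^{-j}\omega_j\Big),\qquad v_j=v_{\{j\}}.
\]
Then $e_\xi=v_J(\xi)\otimes v_{J^c}(\xi)$, and
\begin{equation}\label{eq:prod}
 \langle v_J(\xi),v_J(\xi')\rangle=\prod_{j\in J}m\big(B^{-j}(\xi-\xi')\big).
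\end{equation}
The factors tend to one exponentially fast, so the product vanishes only if a factor does. If the $j$th factor vanishes, we say that $\xi$ and $\xi'$ are \emph{orthogonal at the site $j$}.

For $W\subset\R^d$, let $P_W$ be the orthogonal projection onto the closed span of $\{e_a:a\in\Lambda\cap W\}$. A \emph{test function} is a function $w$ on $D$ with mean zero and mean square one. We write $w_n=w(\omega_n)$. The $w_n$ are orthonormal, so they tend weakly to zero.

\subsection{Algebraic tools}
We quote three theorems without proof.

\begin{thm}[Ax \cite{Ax71}]\label{thm:ax}
Let $y_1,\dots,y_s$ be regular functions on an irreducible complex variety that are linearly independent over $\Q$ modulo constants. Then $e^{y_1},\dots,e^{y_s}$ are algebraically independent over $\CC$.
\end{thm}

It follows that exponentials of regular functions with pairwise nonconstant differences are linearly independent over $\CC$. Indeed, after choosing a basis of the group that the functions generate modulo constants, the exponentials become multiples of distinct Laurent monomials.

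\begin{thm}[Schmidt \cite{S99}]\label{thm:schmidt}
Consider a linear recurrence of order at most $d$ with nonzero characteristic roots, no quotient of two distinct roots being a root of unity. Every nonzero complex solution $(y_i)_{i\in\Z}$ has fewer than $s_0$ zeros, where $s_0$ depends only on $d$.
\end{thm}

\begin{thm}[Laurent \cite{L84}]\label{thm:laurent}
Let $G\subset(\CC^*)^N$ be a subgroup of finite rank and let $X\subset(\CC^*)^N$ be a subvariety. Then $X\cap G$ is covered by finitely many translates of subtori, each contained in $X$.
\end{thm}

The next two lemmas are elementary.

\begin{lem}\label{lem:hankel}
Let $y_i=\xi\cdot M^i\delta$ for $i\in\Z$, where $M$ is a real invertible $d\times d$ matrix. If $2d$ consecutive terms are rational, then all terms are rational. If in addition $y\ne0$, then $M$ has a rational factor.
\end{lem}
\begin{proof}
Assume $y\neq0$. Its minimal polynomial divides the characteristic polynomial of $M$; let $s$ be its degree. Every Hankel matrix $(y_{i+a+b})_{0\le a,b<s}$ is invertible, because a kernel vector would give a shorter recurrence. The coefficients of the minimal polynomial therefore solve an invertible linear system formed from $2s$ consecutive terms. Hence they are rational, and the recurrence propagates rationality in both directions.
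\end{proof}

\begin{lem}\label{lem:growth}
Let $M$ be a rational $s\times s$ matrix none of whose eigenvalues is an algebraic integer. There is $c>0$ such that $|y|\ge c\,2^{K/s}$ whenever $K\ge0$, $y\ne0$ and $y,M^Ky\in\Z^s$.
\end{lem}
\begin{proof}
Take a maximal chain $0=U_0\subset\dots\subset U_t=\Q^s$ of invariant subspaces. Identify $U_i/U_{i-1}$ with a number field $\Q(\beta_i)$ on which $M$ acts by $\beta_i$. Scale the identification so that $\Z^s\cap U_i$ maps to algebraic integers.

Let $y\in U_i\setminus U_{i-1}$ have image $\alpha$. Both $\alpha$ and $\beta_i^K\alpha$ are integral, and $\beta_i$ has negative valuation at some prime ideal. The $K$th power of that ideal divides $\alpha$, so the norm of $\alpha$ has modulus at least $2^K$. This modulus is also at most $(C|y|)^s$.
\end{proof}

\section{Proof of Theorem \ref{thm:rat}}\label{sec:rat}
Let $\Lambda\ni0$ be a spectrum. Fix a test function $w$ and a nonprincipal ultrafilter $\cU$ on $\N$. A statement holds for \emph{most} $n$ if it holds on a set in $\cU$, and limits in $n$ are taken along $\cU$. Let $\cC=r+k\Z$ be the residue class that contains most $n$.

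\subsection{Mask zeros at a distant site}
For a partition $\cQ$ of $D$, let $\Delta_\cQ$ be the set of differences of two digits from the same block. Put
\[
 V_\cQ=\{\xi\in\R^d:\xi\cdot A^{-j}\delta=0\text{ for all }j\in\cC,\ \delta\in\Delta_\cQ\}.
\]
This subspace is $B^k$-invariant. For a sequence $\bl=(\lambda_n)$ in $\R^d$, put
\[
 W(\bl)=\{a\in\Lambda:m(B^{-n}(\lambda_n-a))=0\text{ for most }n\}.
\]
The zero set of $m$ may be curved, but $W(\bl)$ always has a linear structure.

\begin{lem}\label{lem:local}
There are finitely many pairs $(x_i,\cQ_i)$, with $x_i\in\Lambda$, such that $W(\bl)=\Lambda\cap\bigcup_i(x_i+V_{\cQ_i})$ and, for most $n$,
\begin{equation}\label{eq:blocks}
 \sum_{b\in Q}e\big((\lambda_n-x_i)\cdot A^{-n}b\big)=0\qquad\text{for every block }Q\in\cQ_i.
\end{equation}
\end{lem}
\begin{proof}
For $a\in\CC^d$ define the entire function
\[
 F_a(c,u)=\sum_{b\in D}c_b\exp(u_b\cdot a),\qquad c_b\in\CC,\quad u_b\in\CC^d.
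\]
Let $z_n$ be the point with coordinates $c_b=e(\lambda_n\cdot A^{-n}b)$ and $u_b=-2\pi iA^{-n}b$. For real $a$ we have $F_a(z_n)=N\,m(B^{-n}(\lambda_n-a))$. The points $z_n$ converge to a point $z$ with $u=0$.

Let $\mathcal O$ be the ring of holomorphic germs at $z$, with maximal ideal $\mathfrak m$. Let $I$ be the ideal generated by the $F_a$ with $a\in W(\bl)$. Since $\mathcal O$ is Noetherian, finitely many of these generate $I$. Hence every germ in $I$ vanishes at $z_n$ for most $n$.

The Taylor coefficients of $F_a$ at $z$ are polynomials in $a$. So for each $K$, the map $a\mapsto F_a\bmod(I+\mathfrak m^K)$ is a polynomial map into a finite-dimensional space. It vanishes on $W(\bl)$, and hence on the Zariski closure $X\subset\CC^d$ of this set. By Krull's intersection theorem, $F_a\in I$ for every $a\in X$.

Let $Y$ be an irreducible component of $X$, and choose $x\in Y\cap W(\bl)$. For most $n$, the function $a\mapsto F_a(z_n)$ vanishes identically on $Y$. Otherwise its zero set would be nowhere dense in $Y$ for most $n$. Baire's theorem would then give $a\in Y$ with $F_a(z_n)\ne0$ for all those $n$, contrary to $F_a\in I$.

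Put $b$ and $b'$ in the same block if $a\mapsto a\cdot A^{-n}(b-b')$ is constant on $Y$. This gives the same partition $\cQ$ for most $n$. By the remark after Theorem~\ref{thm:ax}, the sum over each block vanishes on $Y$. At $a=x$ this is \eqref{eq:blocks}.

For $a\in Y$ and $\delta\in\Delta_\cQ$, the sequence $(a-x)\cdot A^{-j}\delta$, $j\in\cC$, has infinitely many zeros. By \eqref{eq:k} and Theorem~\ref{thm:schmidt}, it is identically zero. Thus $Y\cap\R^d\subset x+V_\cQ$. Conversely, adding an element of $V_\cQ$ to $x$ multiplies each sum in \eqref{eq:blocks} by a scalar when $n\in\cC$. So $\Lambda\cap(x+V_\cQ)\subset W(\bl)$.
\end{proof}

Two consequences will be used. The set $W(\bl)$ takes only countably many values. Also, the last step of the proof shows that $B^{-n}V_{\cQ_i}$ is a null subspace for most $n$.

\subsection{A completeness inequality}
By Parseval's identity,
\[
 \sigma_n(\lambda)=|\langle w_n,e_\lambda\rangle|^2
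\]
is a probability measure on $\Lambda$. Let $\Lambda_n$ be its support. A point of $\Lambda_n$ is nonzero and is not orthogonal to $0$ at any site other than $n$. It is therefore orthogonal to $0$ at the site $n$. In particular, a fixed point belongs to only finitely many $\Lambda_n$.

We use the Loeb measure \cite{Lo75} of these spaces. It is a probability measure $\sigma$ on $\prod_n\Lambda_n$ such that
\begin{equation}\label{eq:loeb}
 \sigma\{\bl:\lambda_n\in E_n\text{ for most }n\}=\lim\sigma_n(E_n)
\end{equation}
for all sets $E_n\subset\Lambda_n$. For functions $F_n\ge0$, the limit $\lim F_n(\lambda_n)$ is measurable and has integral at most $\lim\int F_n\,d\sigma_n$.

For a finite set $J$ of sites, define subspaces of $H_J$ by
\begin{align*}
 M_J(\bl)&=\operatorname{span}\{v_J(a):a\in\Lambda,\ v_J(a)\perp v_J(\lambda_n)\text{ for most }n\},\\
 R_J(\bl)&=H_J\ominus M_J(\bl).
\end{align*}
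They depend measurably on $\bl$. Finitely many of the vectors $v_J(a)$ span $M_J(\bl)$. Hence $R_J$ takes countably many values, and
\begin{equation}\label{eq:inR}
 v_J(\lambda_n)\in R_J(\bl)\qquad\text{for most }n.
\end{equation}
This is an exact relation for the frequencies $\lambda_n$ themselves. The following inequality limits the size of $R_J$.

\begin{lem}\label{lem:key}
For every $W\subset\Lambda$, every finite $J$ and every $g\in H_J$,
\[
 \int_{\{W(\bl)=W\}}\|\operatorname{proj}_{R_J(\bl)}g\|^2\,d\sigma(\bl)\le N^{\#J}\|P_Wg\|^2 .
\]
\end{lem}
\begin{proof}
Choose a unitary $T$ on $L^2(D)$ with $T1=w$, and let $T_n$ act as $T$ at the site $n$. For $n\notin J$, $\lambda\in\Lambda_n$ and $f\in H$, define $Y_nf(\lambda)\in H_J$ by
\[
 \langle Y_nf(\lambda),y\rangle=\frac{\langle T_nf,\,y\otimes v_{J^c}(\lambda)\rangle}{\langle w_n,e_\lambda\rangle}\qquad(y\in H_J).
\]
Let $(y_i)$ be an orthonormal basis of $H_J$. For $h\in H_{J^c}$, summing Parseval's identity for the vectors $y_i\otimes h$ gives
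\[
 \sum_{\lambda\in\Lambda}|\langle h,v_{J^c}(\lambda)\rangle|^2=N^{\#J}\|h\|^2 .
\]
Apply this to the components $h_i$ of $T_nf=\sum_iy_i\otimes h_i$. We get $\int\|Y_nf\|^2d\sigma_n\le N^{\#J}\|f\|^2$. Therefore $Yf(\bl)=\lim Y_nf(\lambda_n)$ exists almost surely and defines a linear operator
\[
 Y:H\to L^2(\sigma;H_J),\qquad\|Y\|^2\le N^{\#J}.
\]

We evaluate $Y$ on two kinds of vectors. For $g\in H_J$ we have $Y_ng(\lambda)=g/\langle1,v_J(\lambda)\rangle$. So $Yg=\kappa g$, where $\kappa$ is a scalar function with $|\kappa|\ge1$.

For $a\in\Lambda$, the vector $Ye_a(\bl)$ is a multiple of $v_J(a)$. Suppose it is nonzero and $a\notin W(\bl)$. Then for most $n$, the points $a$ and $\lambda_n$ are distinct and are not orthogonal at any site outside $J$. They are therefore orthogonal at a site of $J$. Hence
\[
 Ye_a(\bl)\in M_J(\bl)\qquad\text{whenever }a\notin W(\bl).
\]

By completeness, $g-P_Wg$ lies in the closed span of the $e_a$ with $a\notin W$. Since $Y$ is bounded, $Y(g-P_Wg)\in M_J(\bl)$ almost surely on $\{W(\bl)=W\}$. On this event
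\[
 \|\operatorname{proj}_{R_J}g\|\le\|\operatorname{proj}_{R_J}Yg\|\le\|YP_Wg\|.
\]
Squaring and integrating proves the lemma.
\end{proof}

\subsection{Arithmetic reduction}
\begin{prop}\label{prop:exact}
For $\sigma$-almost every $\bl$, one of the pairs $(x,\cQ)$ in Lemma~\ref{lem:local} has the following property. For every sufficiently large $j\in\cC$ and every $\delta\in\Delta_\cQ$,
\begin{equation}\label{eq:exact}
 (\lambda_n-x)\cdot A^{-j}\delta\in\Z\qquad\text{for most }n.
\end{equation}
\end{prop}
\begin{proof}
For each of the countably many relevant pairs $(W,J)$, apply Lemma~\ref{lem:key} to a basis of $H_J\cap\ker P_W$. By \eqref{eq:inR}, almost every $\bl$ satisfies, for all finite $J$,
\begin{equation}\label{eq:annih}
 g\in H_J,\ P_{W(\bl)}g=0\quad\Longrightarrow\quad g\perp v_J(\lambda_n)\text{ for most }n.
\end{equation}

Fix such a $\bl$, and suppose that the conclusion fails for every pair $(x_i,\cQ_i)$. We can then choose distinct sites $j_i\in\cC$, and digits $b_i,b_i'$ in a common block of $\cQ_i$, with
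\[
 (\lambda_n-x_i)\cdot A^{-j_i}(b_i-b_i')\notin\Z\qquad\text{for most }n.
\]
Put $g_i=v_{j_i}(x_i)\,(\mathbf 1_{\{\omega_{j_i}=b_i\}}-\mathbf 1_{\{\omega_{j_i}=b_i'\}})$. This function is orthogonal to $v_{j_i}(\xi)$ exactly when $(\xi-x_i)\cdot A^{-j_i}(b_i-b_i')\in\Z$. That holds for all $\xi\in x_i+V_{\cQ_i}$, and it fails for $\xi=\lambda_n$ for most $n$. So $g=\prod_ig_i$ violates \eqref{eq:annih}.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:rat}.}
Take $\bl$ and $(x,\cQ)$ as in Proposition~\ref{prop:exact}. Choose a single $n\in\cC$ for which \eqref{eq:blocks} holds, and for which \eqref{eq:exact} holds for all $\delta\in\Delta_\cQ$ and $2d$ consecutive elements $j$ of $\cC$.

The terms of a vanishing sum in \eqref{eq:blocks} are not all equal. So $(\lambda_n-x)\cdot A^{-n}\delta\ne0$ for some $\delta\in\Delta_\cQ$. The sequence $(\lambda_n-x)\cdot A^{ki}A^{-r}\delta$, $i\in\Z$, is thus nonzero and has $2d$ consecutive integer terms. By Lemma~\ref{lem:hankel}, $A^k$ has a rational factor.

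If $A=\rho^{-1}I$, we may take $k=1$. Then $(X-\rho^{-1})^s\in\Q[X]$ for some $s\ge1$, so $\rho\in\Q$.\hfill$\square$

\section{Proofs of Theorems \ref{thm:int} and \ref{thm:plane}}\label{sec:int}
\subsection{Orthogonal sets in a lattice}
On the line, a nonintegral rational expansion forces two lattice frequencies to be orthogonal at a site well below the level determined by their size. In higher dimensions we show instead that deleting the last sites has only a small effect on Bessel's inequality. The tool is the following lemma.

\begin{lem}\label{lem:gram}
Let $(a_\xi)_{\xi\in S}$ be finitely many unit vectors. Suppose that each $\xi$ carries at most $R$ labels, $R\ge1$, and assigns a value to each of them. Suppose that each label has at most $M$ possible values. Say that a label \emph{separates} two points if both carry it, with different values. Assume:
\begin{enumerate}
\item if $\xi\ne\xi'$ and $\langle a_\xi,a_{\xi'}\rangle\ne0$, then some label separates $\xi$ and $\xi'$;
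\item the labels fall into $h$ classes, and two points separated by a label of some class share fewer than $s_0$ labels of that class.
\end{enumerate}
Then the Gram matrix has norm at most $(1+q(RM)^q)^q$, where $q=hs_0$.
\end{lem}
\begin{proof}
For $S'\subset S$, let $\beta(S')$ be the norm of its Gram matrix $G$. At most $q$ labels separate any two points. By (1) and inclusion--exclusion,
\[
 G=I+\sum_{1\le\#F\le q}(-1)^{\#F+1}G_F .
\]
Here $F$ runs over sets of labels, and $G_F$ keeps the entries of those pairs that are separated by every label of $F$.

The points carrying all labels of $F$ split into at most $M^q$ cells according to their values. The matrix $G_F$ consists of whole blocks of $G$ between such cells. The block between cells $X$ and $X'$ has norm at most $\sqrt{\beta(X)\beta(X')}$. Hence $\|G_F\|\le M^q\max_X\beta(X)$. Each point carries at most $qR^q$ of the sets $F$. Summing the quadratic forms gives
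\[
 \beta(S')\le1+q(RM)^q\max_X\beta(X),
\]
where $X$ runs over the cells of those $F$ with $G_F\ne0$, and an empty maximum is zero.

Iterate this inequality. It produces chains $S=S_0\supset S_1\supset\cdots$ in which some label $l_i$ is carried with constant value on $S_i$ and separates two points of $S_{i-1}$. The labels $l_1,\dots,l_i$ are distinct, and those two points share all of them. By (2), fewer than $s_0$ of them lie in the class of $l_i$. So every chain has fewer than $q$ steps, and the bound follows.
\end{proof}

\begin{prop}\label{prop:lattice}
Assume equal weights, $0\in D$ and \eqref{eq:span}. Let $\Gamma\subset\R^d$ be a discrete subgroup with $B(\Q\Gamma)=\Q\Gamma$. Suppose that an orthogonal set $S\subset x+\Gamma$ and a test function $w$ satisfy
\[
 \limsup_{n\to\infty}\sum_{\lambda\in S}|\langle w_n,e_\lambda\rangle|^2>0 .
\]
Then $A$ has an integer factor.
\end{prop}
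\begin{proof}
Since $w_n\to0$ weakly, $\Gamma\ne0$. Let $U$ be the real span of $\Gamma$, and let $s=\dim U$. The characteristic polynomial of $B|_U$ is rational. If one of its roots is an algebraic integer, the minimal polynomial of that root is an integer factor of $A$. Suppose that no root is. Below, the constants $C,c,\gamma>0$ and $0<\theta<1$ depend only on $A$, $k$, $D$ and $\Gamma$.

\medskip\noindent\textbf{Zeros in $\Q\Gamma$.}
There are finitely many $\Q$-linear maps $\ell_i:\Q\Gamma\to\Q$ and an integer $M\ge1$ such that
\begin{equation}\label{eq:zeros}
 z\in\Q\Gamma,\ m(z)=0\quad\Longrightarrow\quad\ell_i(z)\in M^{-1}\Z\setminus\Z\ \text{ for some }i.
\end{equation}
To see this, apply Theorem~\ref{thm:laurent} to the group $\{(e(z\cdot b))_{b\in D}:z\in\Q\Gamma\}$ and the variety $\sum_bX_b=0$. None of the resulting translates contains the identity. So on each of them some character is constant and different from $1$.

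Thus each zero satisfies one of finitely many conditions $z\cdot t_i\in c_i+\Z$, with $t_i\in\R^d$ and $c_i\in\R\setminus\Z$. Choose $\Q$-linear maps $\phi_i:\R\to\Q$ with $\phi_i(1)=1$ and $\phi_i(c_i)\notin\Z$, and put $\ell_i(z)=\phi_i(z\cdot t_i)$. This proves \eqref{eq:zeros}. Since $\Gamma$ is discrete, each $\ell_i$ extends to a real linear form on $U$.

\medskip\noindent\textbf{Good and bad sites.}
We use the classical nearest-integer argument of Pisot and Erd\H os. Let $\sum_{i=0}^sP_iX^i\in\Z[X]$ be a nonzero multiple of the characteristic polynomial of $B|_U$. For $\xi\in U$ and $b\in D$, the sequence $y_j=\xi\cdot A^{-j}b$ solves
\begin{equation}\label{eq:rec}
 \sum_{i=0}^sP_iy_{j-i}=0 .
\end{equation}
For any solution put $\hat y_j=(y_j,\dots,y_{j+s-1})$. The map $\hat y_j\mapsto\hat y_{j-1}$ is a rational companion matrix with the eigenvalues of $B|_U$. In particular,
\begin{equation}\label{eq:state}
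 |\hat y_{j+K}|\le C\theta^K|\hat y_j|,\qquad|\hat y_{j-K}|\le C^K|\hat y_j|\qquad(K\ge0).
\end{equation}

Put $\eta=1/(8\sum|P_i|)$. Call a site $j$ \emph{good} for $\xi$ if $\operatorname{dist}(\xi\cdot A^{-j}b,\Z)<\eta$ for all $b\in D$, and \emph{bad} otherwise. At a bad site $|m(B^{-j}\xi)|\le1-c$, because $0\in D$. Two frequencies are never orthogonal at a site that is good for both.

On an interval of at least $s$ good sites, the integers nearest to $y_j$ are the values of a solution $y'$ of \eqref{eq:rec}. Let $\lev\xi$ be the last bad site, or $0$ if there is none. We need three facts.
\begin{enumerate}
\item[(a)] If $L\ge\lev\xi$, then $|B^{-L}\xi|\le C$.
\item[(b)] If the sites $j-K,\dots,j$ are good, then $\|v_j(\xi)-1\|\le C\theta^K$.
\item[(c)] If $2\le K\le\lev\xi$, then at least $c\log K$ sites in $(\lev\xi-K,\lev\xi]$ are bad.
\end{enumerate}

For (a), the solution $y'$ beyond $\lev\xi$ is integer-valued and tends to zero, so it vanishes. Thus $|y_j|<\eta$ for $j>\lev\xi$ and all $b$, and \eqref{eq:span} gives the bound. Fact (b) follows from \eqref{eq:state} applied to $y-y'$.

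For (c), write $l=\lev\xi$, and let $[j_1,j_2]$ be an interval of at least $s$ good sites with $j_2<l$. If $y'=0$ for all digits, then $\eta\le C\theta^{l-j_1}$, since $l$ is bad. If $y'\ne0$ for some digit, then $\hat y'_{j_1}$ and $\hat y'_{j_2-s+1}$ are integer vectors. By (a), the latter has size at most $C^{l-j_2}$, so Lemma~\ref{lem:growth} applies. In both cases $j_2-j_1\le C(l-j_2)$. The distances from $l$ of successive bad sites therefore grow at most geometrically, which proves (c).

\medskip\noindent\textbf{Few integral values at the last sites.}
For $0<\varepsilon<1/4$, let $I_L$ be the set of sites in $((1-2\varepsilon)L,L]$. We claim that for a small fixed $\varepsilon$ and all large $L$ the following holds, with $s_0$ as in Theorem~\ref{thm:schmidt}.
\begin{enumerate}
\item[(d)] Let $\zeta$ be the difference of two points of $\Gamma$ of level at most $L$. If $\ell_i(B^{-j}\zeta)\in M^{-1}\Z$ for $s_0$ sites $j\in I_L$ in one class modulo $k$, then $\ell_i(B^{-j}\zeta)=0$ on that whole class.
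\end{enumerate}

Write the class as $r'+k\Z$ with $0\le r'<k$, and put $x_t=\ell_i(B^{-r'-kt}\zeta)$. This sequence satisfies the recurrence given by the characteristic polynomial of $B^k|_U$. Put $\hat x_t=(x_t,\dots,x_{t+s-1})$, and let $t_0$ be the least of the $s_0$ given indices.

Each of the $s_0$ given terms is a rational linear form in $\hat x_{t_0}$. The coefficients have numerators and a common denominator bounded by $C^{1+\varepsilon L}$. By Theorem~\ref{thm:schmidt}, these forms have no common nonzero root. Cramer's rule gives a positive integer $Q\le C^{1+\varepsilon L}$ with $Q\hat x_{t_0}\in\Z^s$.

Since $\zeta\in\Gamma$, the vector $\hat x_0$ has bounded denominators, so we can also require $Q\hat x_0\in\Z^s$. By (a), $|\hat x_{t_0}|\le C^{1+\varepsilon L}$. If the sequence is nonzero, Lemma~\ref{lem:growth} gives
\[
 2^{t_0/s}\le C^{1+\varepsilon L},\qquad\text{while}\qquad t_0\ge\frac{L}{2k}-1 .
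\]
The constant $C$ does not depend on $\varepsilon$, so this is impossible for small $\varepsilon$ and large $L$. This proves (d).

\medskip\noindent\textbf{The contribution of one shell.}
Put $S'=S-x\subset\Gamma$. Fix $J_0$ and a unit vector $f_0\in H_{[1,J_0]}$. Let $n>J_0$ and $f=f_0w_n$. We show that for all large $L$, uniformly in $n$,
\begin{equation}\label{eq:shell}
 \sum_{\substack{\xi\in S'\\(1-\varepsilon)L<\lev\xi\le L}}|\langle f,e_\xi\rangle|^2\le CL^{-\gamma}.
\end{equation}

Let $J$ be the set of sites up to $(1-2\varepsilon)L$, and assume $[1,J_0]\subset J$. For $\xi$ in the shell put
\[
 a_\xi=v_J(\xi),\qquad\tau(\xi)=\prod_{j\in I_L\setminus\{n\}}|m(B^{-j}\xi)|^2 .
\]
Let $f'$ be the unit vector $f$ if $n\in J$, and $f_0$ otherwise. Then
\begin{equation}\label{eq:split}
 |\langle f,e_\xi\rangle|^2\le\tau(\xi)\,|\langle f',a_\xi\rangle|^2 .
\end{equation}
For an integer $T$, let $S_T$ be the set of points of the shell with $e^{-T-1}<\tau(\xi)\le e^{-T}$. It is finite by (a). By (c), it is empty unless $T\ge c\log L$, and in particular $T\ge1$.

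For $\xi\in S_T$ put
\[
 E(\xi)=\{j\in I_L:j=n\text{ or }\|v_j(\xi)-1\|\ge e^{-T}\}.
\]
The point $\xi$ has at most $CT$ bad sites in $I_L$. By (b), each $j\in E(\xi)\setminus\{n\}$ is within $CT$ of one of them or of the left end of $I_L$. Hence $\#E(\xi)\le CT^2$.

Suppose that $\xi,\xi'\in S_T$ are orthogonal at a site $j\in I_L\setminus\{n\}$. Then
\[
 e^{-T}\le|\langle v_j(\xi'),1\rangle|=|\langle v_j(\xi'),1-v_j(\xi)\rangle|\le\|v_j(\xi)-1\|.
\]
By symmetry, every site of $I_L$ at which they are orthogonal lies in $E(\xi)\cap E(\xi')$.

For each $i$ and each $j\in E(\xi)$, give $\xi$ the label
\[
 \big(i,\ j,\ \ell_i(B^{-j}\xi)\bmod M^{-1}\Z\big),\quad\text{with value }\ \ell_i(B^{-j}\xi)\bmod\Z .
\]
Classify the labels by $i$ and $j\bmod k$. Condition (2) of Lemma~\ref{lem:gram} follows from (d). For condition (1), two distinct points of $S_T$ are orthogonal at some site $j\le L$. If $\langle a_\xi,a_{\xi'}\rangle\ne0$, that site lies in $I_L$, and \eqref{eq:zeros} provides a separating label.

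The lemma gives $\sum_{\xi\in S_T}|\langle f',a_\xi\rangle|^2\le CT^C$. By \eqref{eq:split}, the left side of \eqref{eq:shell} is at most $\sum_{T\ge c\log L}CT^Ce^{-T}$. This proves \eqref{eq:shell}.

\medskip\noindent\textbf{Summation.}
Sum \eqref{eq:shell} along a geometric sequence of values of $L$. The points of level greater than a large $L_0$ contribute at most $CL_0^{-\gamma}$, uniformly in $n$. By (a), the other points are finite in number, and each of their coefficients tends to zero. Hence
\[
 \sum_{\xi\in S'}|\langle f_0w_n,e_\xi\rangle|^2\longrightarrow0\qquad(n\to\infty).
\]
Take $f_0=v_{[1,J_0]}(-x)$, which tends uniformly to $e_{-x}$ as $J_0\to\infty$. By Bessel's inequality, the same limit holds with $e_{-x}$ in place of $f_0$. Since $\langle e_{-x}w_n,e_\xi\rangle=\langle w_n,e_{x+\xi}\rangle$, this contradicts the hypothesis.
\end{proof}

\subsection{Concentration on a lattice coset}
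We now prove the necessary conditions in Theorem~\ref{thm:int}. Carry out the construction of Section~\ref{sec:rat} with any $w$ and $\cU$. By countability, there is a set $W$ with $\sigma\{W(\bl)=W\}>0$. It is covered by finitely many cosets $x_i+V_{\cQ_i}$. Each $V_{\cQ_i}$ is the image of a null subspace under a power of $B$, so it is irreducible. There are two cases.

\medskip\noindent\textbf{Case 1: $\|P_Wu_j\|\to0$ as $j\to\infty$ for every test function $u$.}
This case always occurs when there is no nonzero null subspace, because $W$ is then finite.

Let $u$ run over an orthonormal basis of the mean-zero functions on $D$. For any subspace $R\subset H_{\{j\}}$ we have $\sum_u\|\operatorname{proj}_Ru_j\|^2\ge\dim R-1$. So Lemma~\ref{lem:key} gives
\[
 \sigma\{W(\bl)=W,\ \dim R_{\{j\}}(\bl)\ge2\}\le N\sum_u\|P_Wu_j\|^2\longrightarrow0 .
\]
Hence there is an interval $J$ of $2d$ sites such that, with positive probability, $R_{\{j\}}(\bl)$ is a line for every $j\in J$. By countability we may fix these lines and keep positive probability.

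The function $v_j(\lambda)$ equals $1$ when $\omega_j=0$, so it is determined by the line it spans. By \eqref{eq:inR} and \eqref{eq:loeb}, it follows that $\lim\sigma_n(x+\Gamma)>0$ for one coset of
\[
 \Gamma=\{\xi\in\R^d:\xi\cdot A^{-j}b\in\Z\text{ for all }j\in J,\ b\in D\}.
\]
This group is discrete by \eqref{eq:span}. By Lemma~\ref{lem:hankel}, each $\xi\in\Gamma$ has $\xi\cdot A^jb\in\Q$ for all $j\in\Z$ and $b\in D$. Hence $B(\Q\Gamma)=\Q\Gamma$. Proposition~\ref{prop:lattice} shows that $A$ has an integer factor, and then so does $A^k$.

\medskip\noindent\textbf{Case 2: Case 1 fails.}
Then there are a test function $w$ and a coset $x+V$ from the cover of $W$ such that
\[
 \limsup_{n\to\infty}\|P_{x+V}w_n\|>0 .
\]
Repeat the construction of Section~\ref{sec:rat} with this $w$ and with an ultrafilter along which $\lim\sigma_n(x+V)>0$. The symbols $\sigma$, $\cC$ and $V_\cQ$ now refer to the new construction.

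By Proposition~\ref{prop:exact} and countability, there are a pair $(x',\cQ)$ and a set $J$ of $2d$ consecutive elements of $\cC$ with the following property. With positive probability, for most $n$, the point $\lambda_n$ lies in $x+V$, satisfies \eqref{eq:blocks} for $(x',\cQ)$, and satisfies
\begin{equation}\label{eq:window}
 (\lambda_n-x')\cdot A^{-j}\delta\in\Z\qquad(j\in J,\ \delta\in\Delta_\cQ).
\end{equation}

Suppose that $V\subset V_\cQ$. Then for $\delta\in\Delta_\cQ$ and most $n$,
\[
 (\lambda_n-x')\cdot A^{-n}\delta=(x-x')\cdot A^{-n}\delta,
\]
and the right side tends to zero. The terms of each sum in \eqref{eq:blocks} would then be nearly equal, so the sum could not vanish. Thus $V\not\subset V_\cQ$. Since $V$ is irreducible, $V\cap V_\cQ=0$.

It follows that
\[
 \Gamma=\{\xi\in V:\xi\cdot A^{-j}\delta\in\Z\text{ for all }j\in J,\ \delta\in\Delta_\cQ\}
\]
is discrete. Lemma~\ref{lem:hankel} gives $B^k(\Q\Gamma)=\Q\Gamma$. By \eqref{eq:window}, $\lim\sigma_n$ is positive on one coset of $\Gamma$.

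Now regard $\mu$ as generated by $A^k$ and the digit set $D+AD+\dots+A^{k-1}D$, which has $N^k$ elements by Lemma~\ref{lem:uniform}. This groups the sites into consecutive blocks of length $k$. For $n\in\cC$, the function $w_n$ is one fixed test function of the block containing $n$. Proposition~\ref{prop:lattice}, applied to this system, shows that $A^k$ has an integer factor.

\subsection{The converse and the planar case}
Suppose that $A$ has an integer factor $P$. We may take $P$ irreducible, of degree $s$. Its roots are distinct, so $B$ has a real invariant subspace $U$ with characteristic polynomial $P$. The map induced by $A$ on $\R^d/U^\perp$ is similar to the integer companion matrix $R$ of $P$. Hence there is a linear surjection $\Pi:\R^d\to\R^s$ with $\Pi A=R\Pi$.

Let $E$ be a complete residue system of $\Z^s$ modulo $R\Z^s$. It has $|\det R|\ge2$ elements. Together with a complete residue system modulo $R^{\mathsf T}\Z^s$, it forms a Hadamard triple. By the main theorem of \cite{DHL19}, the equal-weight measure generated by $R$ and $E$ has a spectrum $\Lambda$.

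Choose $D\subset\R^d$ so that $\Pi$ maps $D$ bijectively onto $E$, and take equal weights. By Lemma~\ref{lem:uniform}, the functions $e(\lambda\cdot\Pi\pi(\omega))$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(D^{\N})$. So $\Pi^{\mathsf T}\Lambda$ is a spectrum of $\mu$. This completes the proof of Theorem~\ref{thm:int}.\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:plane}.}
Since $m(0)=1$, a null subspace of $\R^2$ has dimension at most one and is irreducible. If a quotient of two distinct eigenvalues of $A$ is a root of unity, then $A$ is nonscalar and has a scalar power. In part (1) we may therefore take $k=1$. By Theorem~\ref{thm:int}, a spectral measure exists exactly when $A$ has an integer factor. This factor has degree one or two, which gives the stated alternatives.

In part (2), the given $k$ satisfies \eqref{eq:k}. So $X-\beta$ or $(X-\beta)^2$ belongs to $\Z[X]$, and in either case $\beta\in\Z$.\hfill$\square$

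\section*{Declarations}
\subsection*{AI use}
The results and the text were produced by an AI system (Claude, Anthropic). They have not been independently refereed.

\begin{thebibliography}{99}
\bibitem{AW21} L.-X. An and C. Wang, \emph{On self-similar spectral measures}, J. Funct. Anal. 280 (2021).
\bibitem{Ax71} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.
\bibitem{D12} X.-R. Dai, \emph{When does a Bernoulli convolution admit a spectrum?}, Adv. Math. 231 (2012), 1681--1693.
\bibitem{DFY21} X.-R. Dai, X.-Y. Fu and Z.-H. Yan, \emph{Spectrality of self-affine Sierpinski-type measures on $\R^2$}, Appl. Comput. Harmon. Anal. 52 (2021), 63--81.
\bibitem{DHL14} X.-R. Dai, X.-G. He and K.-S. Lau, \emph{On spectral $N$-Bernoulli measures}, Adv. Math. 259 (2014), 511--531.
\bibitem{DC21} Q.-R. Deng and J.-B. Chen, \emph{Uniformity of spectral self-affine measures}, Adv. Math. 380 (2021).
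\bibitem{DL15} Q.-R. Deng and K.-S. Lau, \emph{Sierpinski-type spectral self-similar measures}, J. Funct. Anal. 269 (2015), 1310--1326.
\bibitem{DHL19} D. Dutkay, J. Haussermann and C.-K. Lai, \emph{Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.
\bibitem{DL14} D. Dutkay and C.-K. Lai, \emph{Uniformity of measures with Fourier frames}, Adv. Math. 252 (2014), 684--707.
\bibitem{F74} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.
\bibitem{JP98} P. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.
\bibitem{LW02} I. \L aba and Y. Wang, \emph{On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.
\bibitem{L84} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984), 299--327.
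\bibitem{LZ26} J.-C. Liu and H.-X. Zhou, \emph{A non-spectrality criterion based on zeros of the Fourier transform and its applications}, arXiv:2612.16316.
\bibitem{Lo75} P. Loeb, \emph{Conversion from nonstandard to standard measure spaces and applications in probability theory}, Trans. Amer. Math. Soc. 211 (1975), 113--122.
\bibitem{Lu} Z.-Y. Lu, \emph{Integer reciprocal contraction ratios of self-similar spectral measures}, arXiv:2611.38773.
\bibitem{LDL22} Z.-Y. Lu, X.-H. Dong and Z.-S. Liu, \emph{Spectrality of Sierpinski-type self-affine measures}, J. Funct. Anal. 282 (2022).
\bibitem{S99} W. M. Schmidt, \emph{The zero multiplicity of linear recurrence sequences}, Acta Math. 182 (1999), 243--282.
\bibitem{T04} T. Tao, \emph{Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. 11 (2004), 251--258.
\bibitem{Z26} T. Zhang, \emph{Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632.
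\end{thebibliography}
\end{document}
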